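\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\title{Orthogonal Polynomial Stochastic Duality Functions\\
for Multi-Species Dynamic ASEP$(q,\theta)$ and Its Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a dynamic asymmetric exclusion process with $n$ species of particles and arbitrary site capacities, in which the jump rates depend on the height functions of all species. We prove that its left and right versions are dual. The duality functions are nested products of explicit $n$-variable polynomials of $q$-Racah type, and they are orthogonal with respect to explicit reversible measures. Composing them, we show that every multivariate Krawtchouk self-duality function of the multi-species SEP$(2j)$ is the $q\to1$ limit of an orthogonal self-duality function of the dynamic process. Another limit gives orthogonal self-duality functions of the multi-species ASEP$(q,\theta)$.

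\medskip\noindent
\emph{Key words:} orthogonal duality; multi-species dynamic ASEP; multi-species SEP$(2j)$.

\noindent
\emph{2020 Mathematics Subject Classification:} 60K35, 33D67.
\end{abstract}

\section{Introduction}

Stochastic duality reduces the evolution of observables of a large particle system to the motion of a few dual particles. It is especially convenient when these observables form an orthogonal basis. For exclusion processes with one species, such dualities are known at three levels of generality. The symmetric process SEP$(2j)$ has Krawtchouk duality functions \cite{FG,Gro}. The asymmetric process ASEP$(q,\theta)$ has nested products of $q$-Krawtchouk polynomials \cite{CFG}. At the top, Groenevelt and Wagenaar \cite{GW} found nested products of $q$-Racah polynomials for a higher spin version of the dynamic ASEP of \cite{Bor,BC}, and these degenerate to the other two families.

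For $n>1$ species, to our knowledge, only the first two levels have been reached. Zhou \cite{Zhou} proved that the multi-species SEP$(2j)$ is self-dual with respect to products of Griffiths' multivariate Krawtchouk polynomials, for every real parameter $\kappa$ with positive weights. Franceschini, Kuan and Zhou \cite{FKZ} obtained nested products of one-variable $q$-Krawtchouk polynomials for the multi-species ASEP$(q,\theta)$ of \cite{Kuan}. Their family has $n$ parameters, and as $q\to1$ it gives a special case of Zhou's.

We first construct the third level for every $n$. We define a multi-species dynamic ASEP$(q,\theta)$ on a finite chain and prove an orthogonal polynomial duality between its left and right versions (Theorem~\ref{th:main}). For $n=1$ the process is that of \cite{GW}. We then study two limits. All of Zhou's duality functions deform to orthogonal self-duality functions of the dynamic process, so the main theorem of \cite{Zhou} is a limiting case of ours (Theorem~\ref{th:sep}). When the dynamic parameters are far apart, we get the process of \cite{Kuan,FKZ}, and our polynomials split into one-variable factors (Theorem~\ref{th:asep}).

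The proofs use no quantum groups, but several ingredients are classical. With one particle per site, the generator is a sum of Demazure--Lusztig operators restricted to geometric progressions. Its rates are a degenerate form of the type $A$ face weights of \cite{JMO}; see \cite{ABB} for stochastic dynamical weights of higher rank. The duality then comes from a kernel identity of Mimachi and Noumi \cite{MN}. Demazure--Lusztig operators were used in a different way to build non-dynamic dualities in \cite{CGW}. We pass to general capacities by stochastic fusion, in the sense of \cite{KuanF}. Our single-site polynomials are multiple series of Kajihara's type \cite{Kaj}. Rosengren \cite{Ros} related elliptic series of this type to domain wall partition functions and proved biorthogonality relations for them, so we make no claim of novelty for the orthogonality on a single site. The new results are the fused multi-species process, its orthogonal duality, and the deformation of the whole Krawtchouk family.

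Section~\ref{s2} collects three algebraic identities. Section~\ref{s3} defines the process and proves the duality. Section~\ref{s4} treats the multi-species SEP$(2j)$ and the multi-species ASEP$(q,\theta)$.

\section{Background}\label{s2}

All state spaces in this paper are finite, so we treat generators and duality functions as matrices.

\begin{Definition}
Markov generators $\cL$ and $\cL'$ are \emph{dual} with respect to $D(\xi,\eta)$ if $\cL D=D\cL'^{\,\rm T}$. Equivalently, the corresponding processes satisfy $\mathbb E_\xi D(\xi_s,\eta)=\mathbb E'_\eta D(\xi,\eta_s)$ for all $s\ge0$. The case $\cL=\cL'$ is called \emph{self-duality}.
\end{Definition}

Fix $0<q<1$ and put $t=q^2$. We write
\[
\{m\}=\frac{1-t^m}{1-t},\qquad \{m\}!=\{1\}\cdots\{m\},\qquad (y)_m=\prod_{r=0}^{m-1}(1-yt^r),\qquad c(z,z')=\frac{tz-z'}{z-z'}.
\]
Note that $c(z,tz)=0$. For functions of $z=(z_1,\dots,z_N)$, let $s_k$ exchange $z_k$ and $z_{k+1}$, and let
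\[
T_kf=c(z_k,z_{k+1})(s_kf-f).
\]
A superscript on an operator shows the variable on which it acts. Define
\[
F_N(z,w)=\prod_{k=1}^N\frac1{w_k-z_k}\prod_{1\le j<k\le N}\frac{w_k-tz_j}{w_k-z_j}.
\]
The first identity is an equivalent form of \cite[Lemma 2.4(1)]{MN}.

\begin{Lemma}\label{lem:MN}
For $1\le k<N$ we have $T_k^zF_N=T_k^wF_N$.
\end{Lemma}

\begin{proof}
Multiply $F_N$ by $\prod_{j,m}(w_m-z_j)$, which is symmetric in $z$ and in $w$. The result is $\prod_{j<m}(w_m-tz_j)(w_j-z_m)$. This is $(w_{k+1}-tz_k)(w_k-z_{k+1})$ times a function invariant under both $s_k^z$ and $s_k^w$. Each of $T_k^z$ and $T_k^w$ sends $(w_{k+1}-tz_k)(w_k-z_{k+1})$ to $(tz_k-z_{k+1})(tw_k-w_{k+1})$.
\end{proof}

For $z=(z_1,\dots,z_\theta)$, put
\[
\varpi(z)=\frac1{\{\theta\}!}\prod_{j<k}c(z_k,z_j),\qquad \langle f\rangle=\sum_{z'}\varpi(z')f(z'),
\]
where $z'$ runs over the $\theta!$ orderings of $z$. By \cite[Chapter III, (1.4)]{Mac},
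\begin{equation}\label{eq:mac}
\langle1\rangle=1.
\end{equation}
The second identity evaluates $\langle F_\theta(\cdot,w)\rangle$ through Izergin's determinant \cite{Ize}. Formulas of this kind are known, see \cite{KN,War}. We prove the version that we need.

\begin{Lemma}\label{lem:IK}
For every $\zeta$,
\begin{multline*}
\langle F_\theta(\cdot,w)\rangle\prod_{k}(w_k-\zeta)=\frac1{(t)_\theta\prod_jz_j}\sum_{S\subset\{1,\dots,\theta\}}(-1)^{|S|}t^{\binom{|S|}2}\prod_{j\in S,\,k\notin S}c(z_j,z_k)\\
\times\prod_{j\in S}(tz_j-\zeta)\prod_{j\notin S}\bigg[(z_j-\zeta)\prod_k\frac{w_k-tz_j}{w_k-z_j}\bigg].
\end{multline*}
\end{Lemma}

\begin{proof}
Let
\[
Z_\theta(z,w)=\frac{\prod_{j,k}(w_k-tz_j)}{\prod_{j<k}(z_k-z_j)(w_j-w_k)}\det\bigg[\frac1{(w_k-z_j)(w_k-tz_j)}\bigg]_{j,k=1}^\theta,\qquad Z_0=1.
\]
This function is symmetric in $z$. As a function of $w_1$, it vanishes at infinity, and its only poles are simple poles at the $z_j$. Its partial fraction expansion is
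\[
Z_\theta(z,w)=\sum_j\frac1{w_1-z_j}\prod_{m\ne j}c(z_m,z_j)\prod_{k>1}\frac{w_k-tz_j}{w_k-z_j}\;Z_{\theta-1}(z\setminus z_j,\,w\setminus w_1).
\]
Grouping the orderings by their first entry shows that $\{\theta\}!\langle F_\theta\rangle$ obeys the same recursion. Hence $Z_\theta=\{\theta\}!\langle F_\theta\rangle$. Now use
\[
\frac{(1-t)z_j(w_k-\zeta)}{(w_k-z_j)(w_k-tz_j)}=\frac{z_j-\zeta}{w_k-z_j}-\frac{tz_j-\zeta}{w_k-tz_j}
\]
and expand the determinant by rows, taking the second term in the rows $j\in S$. Each resulting determinant is given by Cauchy's formula
\[
\det\bigg[\frac1{w_k-z_j}\bigg]=\frac{\prod_{j<k}(z_k-z_j)(w_j-w_k)}{\prod_{j,k}(w_k-z_j)},
\]
with $z_j$ replaced by $tz_j$ for $j\in S$. This replacement multiplies $\prod_{j<k}(z_k-z_j)$ by $t^{\binom{|S|}2}\prod_{j\in S,k\notin S}c(z_j,z_k)$. Since $(1-t)^\theta\{\theta\}!=(t)_\theta$, the formula follows.
\end{proof}

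We say that $\alpha,\beta\in\mathbb R^{n+1}$ \emph{interlace} with sign $\eps=1$ if $\alpha_0<\beta_0<\alpha_1<\dots<\alpha_n<\beta_n$, and with sign $\eps=-1$ if this holds with $\alpha$ and $\beta$ exchanged. The third identity is the classical inversion of a Cauchy matrix.

\begin{Lemma}\label{lem:cauchy}
Let $\alpha,\beta$ interlace with sign $\eps$, and let $A(\zeta)=\prod_i(\zeta-\alpha_i)$ and $B(\zeta)=\prod_l(\zeta-\beta_l)$. Then the numbers $-\eps B(\alpha_i)/A'(\alpha_i)$ and $\eps A(\beta_l)/B'(\beta_l)$ are positive, and the matrix
\[
O(\alpha,\beta)_{il}=\frac1{\beta_l-\alpha_i}\bigg(-\frac{B(\alpha_i)A(\beta_l)}{A'(\alpha_i)B'(\beta_l)}\bigg)^{1/2},\qquad 0\le i,l\le n,
\]
is orthogonal.
\end{Lemma}

\begin{proof}
Positivity follows by counting negative factors. The function $B(\zeta)/\big(A(\zeta)(\zeta-\beta_l)(\zeta-\beta_m)\big)$ is $O(\zeta^{-2})$ at infinity, so its residues sum to zero. Thus
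\[
\sum_i\frac{B(\alpha_i)}{A'(\alpha_i)(\beta_l-\alpha_i)(\beta_m-\alpha_i)}=-\delta_{lm}\frac{B'(\beta_l)}{A(\beta_l)},
\]
which says that the columns are orthonormal.
\end{proof}

\section{Multi-species dynamic ASEP$(q,\theta)$}\label{s3}

Let $n\ge1$. The sites are $x=1,\dots,L$, site $x$ has capacity $\theta^x\ge1$, and $N=\sum_x\theta^x$. The state space is
\[
\cS=\Omega_{\theta^1}\times\dots\times\Omega_{\theta^L},\qquad \Omega_\theta=\{\xi\in\mathbb Z_{\ge0}^{n+1}:\xi_0+\dots+\xi_n=\theta\}.
\]
Here $\xi_i^x$ counts the particles of species $i$ at $x$, and species $0$ represents holes. Put $N_i(\xi)=\sum_x\xi_i^x$. We call a function of $N_0,\dots,N_n$ \emph{conserved}.

The dynamic parameters are vectors $a,b\in(\mathbb R\setminus\{0\})^{n+1}$. For $\xi,\eta\in\cS$ and $0\le x\le L$, define the exponentiated left and right height functions
\[
a_i(x)=a_i\,t^{\sum_{y\le x}\xi_i^y},\qquad b_l(x)=b_l\,t^{-\sum_{y>x}\eta_l^y}.
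\]
Let $I_i$ be the closed interval with endpoints $a_i$ and $a_it^N$, and $J_l$ the one with endpoints $b_l$ and $b_lt^{-N}$. We call $(a,b)$ \emph{admissible} if these intervals are disjoint and alternate:
\[
I_0<J_0<I_1<\dots<I_n<J_n\quad(\eps=1)\qquad\text{or}\qquad J_0<I_0<J_1<\dots<J_n<I_n\quad(\eps=-1).
\]
We assume admissibility throughout this section. It keeps all the denominators below away from zero.

\begin{Definition}\label{def:gen}
For $i\ne l$, let $\xi^{x}_{i\leftrightarrow l}$ be the configuration in which a particle of species $i$ at $x$ has been exchanged with one of species $l$ at $x+1$. For $X\in\mathbb R^{n+1}$, put
\begin{equation}\label{eq:rate}
r^x_{il}(\xi;X)=\{\xi_i^x\}\{\xi_l^{x+1}\}\frac{t(X_i-X_l)}{X_i-tX_l}\prod_{m\ne i}\frac{t^{\xi_m^x}X_i-X_m}{X_i-X_m}\prod_{m\ne l}\frac{t^{\xi_m^{x+1}}X_m-X_l}{X_m-X_l},
\end{equation}
understood to be $0$ if $\xi_i^x\xi_l^{x+1}=0$. The \emph{left} and \emph{right multi-species dynamic ASEP$(q,\theta)$} have generators $\sum_{x<L}\cL^a_x$ and $\sum_{x<L}\widehat\cL^{\,b}_x$, where
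\begin{align*}
\cL^a_xf(\xi)&=\sum_{i\ne l}r^x_{il}(\xi;a(x))\big[f(\xi^x_{i\leftrightarrow l})-f(\xi)\big],\\
\widehat\cL^{\,b}_xf(\eta)&=\sum_{i\ne l}r^x_{il}(\eta;b(x))\big[f(\eta^x_{i\leftrightarrow l})-f(\eta)\big].
\end{align*}
\end{Definition}

For $\xi\in\Omega_\theta$, put $e(\xi)=\sum_{i<m}\xi_i\xi_m$ and
\[
W_t(\xi;\alpha)=\frac{\{\theta\}!\;t^{-e(\xi)}}{\prod_i\{\xi_i\}!}\prod_{i<m}\frac{\alpha_it^{\xi_i}-\alpha_mt^{\xi_m}}{\alpha_i-\alpha_m}\prod_{i\ne m}\prod_{r=1}^{\xi_i}\frac1{\alpha_it^r-\alpha_m}.
\]
We write $W_{1/t}$ when $t$ is replaced by $1/t$ everywhere, including in the factorials. From now on $A(\zeta)=\prod_i(\zeta-a_i)$ and $B(\zeta)=\prod_l(\zeta-b_l)$. Define
\begin{align}
\mu(\xi)&=\prod_{x}W_t(\xi^x;a(x-1))\prod_{i=0}^n\prod_{r=0}^{N_i(\xi)-1}\big(-\eps B(a_it^r)\big),\label{eq:mu}\\
\nu(\eta)&=t^{-\binom N2}\prod_xW_{1/t}(\eta^x;b(x))\prod_{l=0}^n\prod_{s=0}^{N_l(\eta)-1}\frac{\eps A(b_lt^{-s})}{(b_lt^{-s}-a_0)^2}.\label{eq:nu}
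\end{align}
We will see that the rates are nonnegative and that $\mu$ and $\nu$ are positive reversible measures.

\subsection{Multivariate polynomials of $q$-Racah type}

\begin{Definition}\label{def:R}
For $\xi,\eta\in\Omega_\theta$, let
\begin{multline*}
R_\xi(\eta;\alpha,\beta)=C_\xi(\alpha)\sum_{\lambda}(-1)^{|\lambda|}t^{-\binom{|\lambda|}2}\\
\times\prod_{i=1}^n\Bigg[\frac{(t^{-\xi_0}\alpha_i/\alpha_0)_{\lambda_i}}{(t\alpha_i/\alpha_0)_{\lambda_i}}\prod_{m=1}^n\frac{(t^{-\xi_m}\alpha_i/\alpha_m)_{\lambda_i}}{(t^{-\lambda_m}\alpha_i/\alpha_m)_{\lambda_i}}\prod_{l=0}^n\frac{(t^{\eta_l}\alpha_i/\beta_l)_{\lambda_i}}{(\alpha_i/\beta_l)_{\lambda_i}}\Bigg].
\end{multline*}
The sum is over $\lambda=(\lambda_1,\dots,\lambda_n)$ with $0\le\lambda_i\le\xi_i$, we write $|\lambda|=\sum_i\lambda_i$, and
\[
C_\xi(\alpha)=\frac{t^{e(\xi)}}{(t)_\theta}\prod_{i=0}^n(\alpha_0/\alpha_i)^{\xi_i}(t\alpha_i/\alpha_0)_{\xi_i}.
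\]
\end{Definition}

For $n=1$ the sum is the terminating balanced series
\[
{}_4\varphi_3\bigg(\begin{matrix}t^{-\xi_1},\ t^{-\xi_0}\alpha_1/\alpha_0,\ t^{\eta_0}\alpha_1/\beta_0,\ t^{\eta_1}\alpha_1/\beta_1\\ t\alpha_1/\alpha_0,\ \alpha_1/\beta_0,\ \alpha_1/\beta_1\end{matrix};t,t\bigg),
\]
a multiple of a $q$-Racah polynomial of degree $\xi_1$ in $t^{\eta_0}/\beta_0+t^{\eta_1}/\beta_1$.

\begin{Proposition}\label{prop:R}
Let $z$ list the numbers $\alpha_it^r$ with $0\le i\le n$, $0\le r<\xi_i$. Let $w$ list the numbers $\beta_lt^{-s}$ with $0\le l\le n$, $0\le s<\eta_l$. Then, as rational functions of $\alpha$ and $\beta$,
\[
R_\xi(\eta;\alpha,\beta)=\langle F_\theta(\cdot,w)\rangle\prod_k(w_k-\alpha_0).
\]
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:IK} with $\zeta=\alpha_0$, and regard $S$ as a set of entries of $z$. Since $c(y,ty)=0$, a term vanishes unless $S$ meets each progression $\alpha_i,\alpha_it,\dots$ in a final segment. It also vanishes if $\xi_0>0$ and $\alpha_0\notin S$. So the complement of $S$ is $\{\alpha_it^r:1\le i\le n,\ 0\le r<\lambda_i\}$ for some $\lambda$ as in Definition~\ref{def:R}. Put $\lambda_0=0$. For $y$ in this complement, telescoping gives
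\begin{gather}
\prod_{y'\in S}c(y',y)=\prod_{m=0}^n\frac{\alpha_mt^{\xi_m}-y}{\alpha_mt^{\lambda_m}-y}=t^{\theta-|\lambda|}\prod_{m=0}^n\frac{1-t^{-\xi_m}y/\alpha_m}{1-t^{-\lambda_m}y/\alpha_m},\notag\\
\prod_k\frac{w_k-ty}{w_k-y}=\prod_{l=0}^n\frac{1-t^{\eta_l}y/\beta_l}{1-y/\beta_l}.\label{eq:tele}
\end{gather}
Moreover,
\[
\prod_{y\in S}(ty-\alpha_0)\prod_{y\notin S}(y-\alpha_0)=\prod_j(tz_j-\alpha_0)\prod_{y\notin S}\frac{1-y/\alpha_0}{1-ty/\alpha_0},
\]
and the factors $1-y/\alpha_0$ cancel the denominators with $m=0$ above. The total power of $t$ is $\binom{\theta-|\lambda|}2+|\lambda|(\theta-|\lambda|)=\binom\theta2-\binom{|\lambda|}2$. Finally,
\[
\frac{(-1)^\theta t^{\binom\theta2}}{(t)_\theta}\prod_j\frac{tz_j-\alpha_0}{z_j}=C_\xi(\alpha).\qedhere
\]
\end{proof}

Our duality function is the nested product
\begin{equation}\label{eq:D}
\cD(\xi,\eta)=\prod_{x=1}^L\Bigg[R_{\xi^x}\big(\eta^x;a(x-1),b(x)\big)\prod_{i=1}^n\prod_{l=0}^n\frac{\big(a_i(x-1)/b_l(x)\big)_{\xi_i^x}}{\big(a_i(x-1)/b_l\big)_{\xi_i^x}}\Bigg].
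\end{equation}

\begin{Proposition}\label{prop:poly}
For fixed $\xi$, the function $\cD(\xi,\cdot)$ is a polynomial of total degree at most $N-N_0(\xi)$ in the $nL$ variables $e_r\big(1/b_0(x),\dots,1/b_n(x)\big)$, $1\le r\le n$, $0\le x<L$. Here $e_r$ is the $r$th elementary symmetric polynomial.
\end{Proposition}

\begin{proof}
Let $\chi_x(\zeta)=\prod_l(1-\zeta/b_l(x))$. Its leading coefficient does not depend on $\eta$, and neither does $\chi_L$. So for fixed $\zeta$, each $\chi_x(\zeta)$ is an affine function of the stated variables. Put $\alpha=a(x-1)$ and note that $t^{\eta_l^x}/b_l(x)=1/b_l(x-1)$. In the term $\lambda$ of the $x$th factor of \eqref{eq:D}, the configuration $\eta$ enters only through
\[
\prod_{i=1}^n\bigg[\prod_{0\le r<\lambda_i}\chi_{x-1}(\alpha_it^r)\prod_{\lambda_i\le r<\xi_i^x}\chi_x(\alpha_it^r)\bigg],
\]
which has $\theta^x-\xi_0^x$ factors.
\end{proof}

\subsection{Duality of the multi-species dynamic ASEP$(q,\theta)$}

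Split $\{1,\dots,N\}$ into consecutive blocks of sizes $\theta^1,\dots,\theta^L$. A word $\sigma\in\{0,\dots,n\}^N$ determines a configuration $\xi\in\cS$ by counting the letters in each block, and we write $\sigma\mapsto\xi$. We use words $\sigma\mapsto\xi$ for the left process and $\tau\mapsto\eta$ for the right one. Put
\[
\alpha^k_i=a_it^{\#\{j<k:\,\sigma_j=i\}},\qquad z_k=\alpha^k_{\sigma_k},\qquad
\beta^k_l=b_lt^{-\#\{j>k:\,\tau_j=l\}},\qquad w_k=\beta^k_{\tau_k}.
\]
Write $z^x$ and $w^x$ for the parts of $z$ and $w$ in block $x$. Up to order, they are the lists of Proposition~\ref{prop:R} for $\xi^x$, $\eta^x$, $\alpha=a(x-1)$ and $\beta=b(x)$. The monic polynomials with roots $\alpha^k$ and $\beta^k$ are
\begin{equation}\label{eq:AB}
A_k(\zeta)=A(\zeta)\prod_{j<k}\frac{\zeta-tz_j}{\zeta-z_j},\qquad B_k(\zeta)=B(\zeta)\prod_{j>k}\frac{\zeta-w_j/t}{\zeta-w_j}.
\end{equation}
By admissibility, every $\alpha^j$ interlaces every $\beta^k$ with sign $\eps$. This includes $\alpha^1=a$ and $\beta^N=b$. So Lemma~\ref{lem:cauchy} shows that the following weights are positive:
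\[
\tilde\mu(\sigma)=\prod_k\frac{-\eps B(z_k)}{A_k'(z_k)},\qquad
\tilde\nu(\tau)=t^{-\binom N2}\prod_k\frac{\eps A(w_k)}{B_k'(w_k)(w_k-a_0)^2}.
\]

\begin{Lemma}\label{lem:weights}
We have $\tilde\mu(\sigma)=\mu(\xi)\prod_x\varpi(z^x)$ and $\tilde\nu(\tau)=\nu(\eta)\prod_x\varpi(w^x)$. The measures $\mu$ and $\nu$ are the images of $\tilde\mu$ and $\tilde\nu$ on $\cS$. Given $\xi$, the conditional expectation of a function of $z$ is obtained by applying $\langle\,\cdot\,\rangle$ in each block, and likewise for $\eta$ and $w$.
\end{Lemma}

\begin{proof}
Fix a block $x$ and put $\alpha=a(x-1)$. Let $k$ be a position in the block with $\sigma_k=i$, and let $h_m$ count the letters $m$ in the block before $k$. Telescoping over the earlier positions $j$ in the block gives
\begin{equation}\label{eq:last}
\prod_{j<k}c(z_k,z_j)=\{h_i+1\}\prod_{m\ne i}t^{h_m}\frac{\alpha_it^{h_i+1}-\alpha_m}{\alpha_it^{h_i+1}-\alpha_mt^{h_m}}.
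\end{equation}
Since $A_k'(z_k)=\prod_{m\ne i}(\alpha_it^{h_i}-\alpha_mt^{h_m})$, we get
\[
\frac1{A_k'(z_k)\prod_{j<k}c(z_k,z_j)}=\frac1{\{h_i+1\}}\prod_{m\ne i}\bigg[\frac{t^{-h_m}}{\alpha_it^{h_i+1}-\alpha_m}\cdot\frac{\alpha_it^{h_i+1}-\alpha_mt^{h_m}}{\alpha_it^{h_i}-\alpha_mt^{h_m}}\bigg].
\]
Multiply over all $k$ in the block. The last fractions telescope to the ratio of Vandermonde products in $W_t$, so
\begin{equation}\label{eq:W}
\prod_{k\text{ in block }x}\frac1{A_k'(z_k)}=W_t(\xi^x;\alpha)\,\varpi(z^x).
\end{equation}
This proves the formula for $\tilde\mu$. For $\tilde\nu$, read the block from right to left and replace $t$ by $1/t$. These two operations together leave $\varpi$ unchanged, because they multiply both $\prod_{j<k}c$ and $\{\theta\}!$ by $t^{-\binom\theta2}$.

An ordering of $z^x$ or $w^x$ comes from a word exactly when $y$ precedes $ty$ whenever both are entries of the same progression. Every other ordering has $\varpi=0$. The remaining assertions now follow from \eqref{eq:mac}.
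\end{proof}

Let $E$ denote this conditional expectation, which maps functions of words to functions on $\cS$. Let $\iota$ be the pullback in the opposite direction. On functions of words, put
\[
T_k^\sigma f(\sigma)=c(z_k,z_{k+1})\big[f(s_k\sigma)-f(\sigma)\big],
\]
and define $T_k^\tau$ in the same way using $w$. If $\sigma_k\ne\sigma_{k+1}$, then exchanging these letters exchanges $z_k$ and $z_{k+1}$. If $\sigma_k=\sigma_{k+1}$, then $z_{k+1}=tz_k$ and the rate is $0$. So on functions of $z$, the operator $T_k^\sigma$ agrees with $T_k^z$. The same holds for $\tau$ and $w$.

\begin{Lemma}\label{lem:fusion}
For $k=\theta^1+\dots+\theta^x$ we have
\[
\cL_x^a=\{\theta^x\}\{\theta^{x+1}\}\,E\,T_k^\sigma\,\iota,\qquad \widehat\cL^{\,b}_x=\{\theta^x\}\{\theta^{x+1}\}\,E\,T_k^\tau\,\iota.
\]
These are Markov generators, reversible for $\mu$ and $\nu$ respectively. If instead $k$ and $k+1$ lie in the same block, then $ET_k=0$.
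\end{Lemma}

\begin{proof}
The rate of $T_k$ is positive when the two letters differ. Indeed, $z_k$ and $tz_k$ lie in one interval $I_i$ and $z_{k+1}$ lies in another. For $w$, use $c(w_k,w_{k+1})=t(w_k-w_{k+1}/t)/(w_k-w_{k+1})$ in the same way.

Lemma~\ref{lem:weights} for a single block of size $N$ shows that $\tilde\mu$ is $\varpi(z)$ times a conserved function. Hence $\tilde\mu(\sigma)c(z_k,z_{k+1})$ is invariant under $s_k$, so $T^\sigma_k$ is reversible for $\tilde\mu$. In the same way $T_k^\tau$ is reversible for $\tilde\nu$. Since $E$ is the adjoint of $\iota$, the operator $ET_k\iota$ is a reversible Markov generator. If $k$ and $k+1$ lie in the same block, then $T_k\iota=0$, and taking adjoints gives $ET_k=0$.

It remains to compute the rates. Put $X=a(x)$. Block $x$ ends with the letter $i$ when its last entry is $X_i/t$. By \eqref{eq:mac} for the other $\theta^x-1$ entries, and by \eqref{eq:last}, this has conditional probability
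\[
\frac1{\{\theta^x\}}\prod_{y\in z^x,\ y\ne X_i/t}c(X_i/t,y)=\frac{\{\xi_i^x\}}{\{\theta^x\}}\prod_{m\ne i}\frac{t^{\xi_m^x}X_i-X_m}{X_i-X_m}.
\]
Independently, block $x+1$ starts with the letter $l$ with conditional probability
\[
\frac1{\{\theta^{x+1}\}}\prod_{y\in z^{x+1},\ y\ne X_l}c(y,X_l)=\frac{\{\xi_l^{x+1}\}}{\{\theta^{x+1}\}}\prod_{m\ne l}\frac{t^{\xi_m^{x+1}}X_m-X_l}{X_m-X_l}.
\]
The two letters are then exchanged at rate $c(X_i/t,X_l)=t(X_i-X_l)/(X_i-tX_l)$. This gives \eqref{eq:rate}. For the right process, with $X=b(x)$, the entries of the two blocks are $t$ times those just used. Since $c$ is homogeneous of degree $0$, the result is the same.
\end{proof}

Define a kernel on words by
\[
\Phi(\sigma,\tau)=F_N(z,w)\prod_k(w_k-a_0).
\]
The last product is symmetric in $w$, so Lemma~\ref{lem:MN} gives
\begin{equation}\label{eq:TPhi}
T_k^\sigma\Phi=T_k^\tau\Phi,\qquad 1\le k<N.
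\end{equation}
Let $s(\eta)=\prod_l\operatorname{sgn}(b_l-a_0)^{N_l(\eta)}$, which is conserved.

\begin{Proposition}\label{prop:orth}
The matrix $\tilde\cU(\sigma,\tau)=\prod_kO(\alpha^k,\beta^k)_{\sigma_k\tau_k}$ is orthogonal, and
\[
\tilde\cU(\sigma,\tau)=s(\eta)\sqrt{\tilde\mu(\sigma)\tilde\nu(\tau)}\;\Phi(\sigma,\tau).
\]
\end{Proposition}

\begin{proof}
The $k$th factor depends only on $\sigma_1,\dots,\sigma_k$ and $\tau_k,\dots,\tau_N$. In $\sum_\sigma\tilde\cU(\sigma,\tau)\tilde\cU(\sigma,\tau')$, sum first over $\sigma_N$. By Lemma~\ref{lem:cauchy} this gives $\delta_{\tau_N\tau_N'}$. If $\tau_N=\tau'_N$, then $\beta^{N-1}$ is the same for $\tau$ and $\tau'$, and the sum over $\sigma_{N-1}$ gives $\delta_{\tau_{N-1}\tau'_{N-1}}$. Continuing in this way proves orthogonality.

By \eqref{eq:AB},
\[
\prod_kA_k(w_k)B_k(z_k)=t^{-\binom N2}\prod_kA(w_k)B(z_k)\prod_{j<k}\bigg(\frac{w_k-tz_j}{w_k-z_j}\bigg)^2.
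\]
Each ratio $(w_k-tz_j)/(w_k-z_j)$ is positive by admissibility. Taking square roots gives $\tilde\cU=\sqrt{\tilde\mu\tilde\nu}\,F_N\prod_k|w_k-a_0|$, as claimed.
\end{proof}

\begin{Proposition}\label{prop:fused}
If $\sigma\mapsto\xi$ and $\tau\mapsto\eta$, then $(E^\sigma\Phi)(\xi,\tau)=(E^\tau\Phi)(\sigma,\eta)=\cD(\xi,\eta)$.
\end{Proposition}

\begin{proof}
Let $k$ and $k+1$ lie in the same block. By \eqref{eq:TPhi} and Lemma~\ref{lem:fusion},
\[
T_k^\tau E^\sigma\Phi=E^\sigma T_k^\sigma\Phi=0.
\]
The rates are positive for distinct letters, so $E^\sigma\Phi$ depends on $\tau$ only through $\eta$. In the same way, $E^\tau\Phi$ depends on $\sigma$ only through $\xi$. Both therefore equal $E^\sigma E^\tau\Phi$, and it suffices to compute $E^\sigma\Phi$.

The function $F_N$ is $\prod_xF_{\theta^x}(z^x,w^x)$ times the product of $(w_k-tz_j)/(w_k-z_j)$ over all $j<k$ in different blocks. The latter product depends only on $\xi$ and $\eta$. For fixed $k$ in block $x$, its factors with $\sigma_j=0$ telescope to $(w_k-a_0(x-1))/(w_k-a_0)$. For fixed $j$ in block $x$ with $\sigma_j\ge1$, its factors telescope as in \eqref{eq:tele} to $\prod_l(1-z_j/b_l(x))/(1-z_j/b_l)$. The factors of this second kind give the double product in \eqref{eq:D}. The rest of $\Phi$ is
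\[
\prod_x\bigg[F_{\theta^x}(z^x,w^x)\prod_{k\text{ in block }x}\big(w_k-a_0(x-1)\big)\bigg].
\]
Now apply Lemma~\ref{lem:weights} and Proposition~\ref{prop:R} in each block.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{th:main}
Let $n\ge1$, let the capacities $\theta^x$ be arbitrary, and let $(a,b)$ be admissible. The left and right multi-species dynamic ASEP$(q,\theta)$ have the positive reversible measures \eqref{eq:mu} and \eqref{eq:nu}. They are dual with respect to the polynomials \eqref{eq:D}, and the duality holds on each bond:
\[
\big[\cL_x^a\cD(\cdot,\eta)\big](\xi)=\big[\widehat\cL_x^{\,b}\cD(\xi,\cdot)\big](\eta),\qquad 1\le x<L.
\]
Moreover,
\[
\sum_{\xi\in\cS}\mu(\xi)\cD(\xi,\eta)\cD(\xi,\eta')=\frac{\delta_{\eta\eta'}}{\nu(\eta)},\qquad
\sum_{\eta\in\cS}\nu(\eta)\cD(\xi,\eta)\cD(\xi',\eta)=\frac{\delta_{\xi\xi'}}{\mu(\xi)}.
\]
\end{Theorem}

\begin{proof}
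Positivity and reversibility follow from Lemmas~\ref{lem:weights} and~\ref{lem:fusion}. Let $k=\theta^1+\dots+\theta^x$. Operators acting on different variables commute, so Proposition~\ref{prop:fused} and \eqref{eq:TPhi} give
\[
E^\sigma T_k^\sigma\iota^\sigma\cD=E^\sigma T_k^\sigma E^\tau\Phi=E^\tau T_k^\tau E^\sigma\Phi=E^\tau T_k^\tau\iota^\tau\cD.
\]
By Lemma~\ref{lem:fusion}, this is the duality.

Next, Propositions~\ref{prop:fused} and~\ref{prop:orth} give
\begin{align*}
\sum_\xi\mu(\xi)\cD(\xi,\eta)\cD(\xi,\eta')
&=\sum_{\tau\mapsto\eta}\sum_{\tau'\mapsto\eta'}\frac{\tilde\nu(\tau)\tilde\nu(\tau')}{\nu(\eta)\nu(\eta')}\sum_\sigma\tilde\mu(\sigma)\Phi(\sigma,\tau)\Phi(\sigma,\tau')\\
&=\delta_{\eta\eta'}\sum_{\tau\mapsto\eta}\frac{\tilde\nu(\tau)}{\nu(\eta)^2}=\frac{\delta_{\eta\eta'}}{\nu(\eta)}.
\end{align*}
Thus the square matrix
\begin{equation}\label{eq:U}
\cU_{a,b}(\xi,\eta)=s(\eta)\sqrt{\mu(\xi)\nu(\eta)}\;\cD(\xi,\eta)
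\end{equation}
has orthonormal columns. Its rows are then orthonormal too, which is the second relation.
\end{proof}

\begin{Remark}
The duality and orthogonality relations are rational in $a$ and $b$, so they persist wherever the denominators are nonzero. Admissibility serves to make the rates and measures positive. It depends on $N$, and we prove nothing about infinite lattices.
\end{Remark}

\begin{Remark}
Take $n=1$ and $b_1/b_0=-t^{-\rho}$. Then $b_1(x)/b_0(x)=-t^{-h}$ with $h=\rho+\sum_{y>x}(2\eta_1^y-\theta^y)$. Substituting this in \eqref{eq:rate} shows that $\widehat\cL^{\,b}_x$ is $q^{\theta^x+\theta^{x+1}-1}$ times the bond generator of the process ASEP$_{\mathsf R}$ of \cite{GW}. Constant factors on the bonds do not affect Theorem~\ref{th:main}.
\end{Remark}

\section{Multi-species SEP$(2j)$ and multi-species ASEP$(q,\theta)$}\label{s4}

As $t\to1$ with $a$ and $b$ fixed, the rate \eqref{eq:rate} tends to $\xi_i^x\xi_l^{x+1}$. When all $\theta^x=2j$, this is the rate of the multi-species SEP$(2j)$ of \cite{Zhou}.

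\subsection{Multivariate Krawtchouk polynomials}

We recall the polynomials of \cite{Gri}, parametrized as in \cite{Ili,Zhou}. Let $\kappa=(p,\hat p,U)$, where $p$ and $\hat p$ are positive probability vectors with $p_0=\hat p_0$. The matrix $U=(u_{li})_{0\le l,i\le n}$ is real, satisfies $u_{l0}=u_{0i}=1$, and is such that
\[
(g_\kappa)_{il}=\sqrt{\hat p_ip_l/p_0}\;u_{li}
\]
is an orthogonal matrix. These are exactly the parameters allowed in the main theorem of \cite{Zhou}. For $\xi,\eta\in\Omega_\theta$, the polynomial $K_\kappa$ is defined by
\[
\sum_{\xi\in\Omega_\theta}\binom\theta\xi K_\kappa(\xi,\eta)\prod_iy_i^{\xi_i}=\prod_l\Big(\sum_iu_{li}y_i\Big)^{\eta_l}.
\]
So $K_\kappa(\xi,\eta)$ is the uniform average of $\prod_ku_{\tau_k\sigma_k}$ over words $\sigma,\tau$ with letter counts $\xi,\eta$.

For a matrix $M$ of size $n+1$, put
\[
\Sym(M)(\xi,\eta)=\prod_x\bigg[\binom{\theta^x}{\xi^x}\binom{\theta^x}{\eta^x}\bigg]^{-1/2}\sum_{\sigma\mapsto\xi}\sum_{\tau\mapsto\eta}\prod_kM_{\sigma_k\tau_k}.
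\]
This is the matrix of $M^{\otimes N}$ on the tensors symmetric in each block, in their standard orthonormal basis. Hence $\Sym$ respects products and transposes. With the product multinomial law $\pi_p(\xi)=\prod_x\binom{\theta^x}{\xi^x}\prod_ip_i^{\xi_i^x}$, we have
\begin{equation}\label{eq:SymK}
\Sym(g_\kappa)(\xi,\eta)=p_0^{-N/2}\sqrt{\pi_{\hat p}(\xi)\pi_p(\eta)}\prod_xK_\kappa(\xi^x,\eta^x).
\end{equation}

\begin{Proposition}\label{prop:limit}
Let $a$ and $b$ interlace and have nonzero entries. Then $(a,b)$ is admissible for $t$ close to $1$. As $t\to1$, we have $\cU_{a,b}\to\Sym(O(a,b))$ and
\[
\cD(\xi,\eta)\to\prod_i\bigg(\frac{b_0-a_0}{b_0-a_i}\bigg)^{N_i(\xi)}\prod_xK_\kappa(\xi^x,\eta^x),
\]
where
\[
u_{li}=\frac{(b_l-a_0)(b_0-a_i)}{(b_l-a_i)(b_0-a_0)},\qquad \hat p_i=O(a,b)_{i0}^2,\qquad p_l=O(a,b)_{0l}^2.
\]
\end{Proposition}

\begin{proof}
The intervals $I_i$ and $J_l$ shrink to the points $a_i$ and $b_l$. We have
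\begin{equation}\label{eq:Wlim}
W_t(\xi^x;a(x-1))\to\binom{\theta^x}{\xi^x}\prod_iA'(a_i)^{-\xi_i^x}.
\end{equation}
By \eqref{eq:W}, the conditional law of $\sigma$ given $\xi$ becomes uniform. The same holds for $\tau$ given $\eta$. Also
\[
\Phi\to\prod_k\frac{b_{\tau_k}-a_0}{b_{\tau_k}-a_{\sigma_k}},\qquad \tilde\cU\to\prod_kO(a,b)_{\sigma_k\tau_k}.
\]
The two limits now follow from $\cD=E^\sigma E^\tau\Phi$ and from its consequence
\[
\cU_{a,b}(\xi,\eta)=\sum_{\sigma\mapsto\xi}\sum_{\tau\mapsto\eta}\bigg(\frac{\tilde\mu(\sigma)\tilde\nu(\tau)}{\mu(\xi)\nu(\eta)}\bigg)^{1/2}\tilde\cU(\sigma,\tau).
\]
The stated $\kappa$ is a valid parameter, because $g_\kappa$ equals $O(a,b)$ up to signs of rows and columns.
\end{proof}

For large $n$, these matrices $U$ have too few parameters to give every $\kappa$. The next lemma provides the remaining ones. A \emph{sign matrix} is a diagonal matrix with entries $\pm1$.

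\begin{Lemma}\label{lem:chain}
Let $g$ be a real orthogonal matrix of size $n+1$, and let $a_0<\dots<a_n$ be nonzero. Put $d=2n+2$. There are vectors $v^0,\dots,v^d$ with nonzero entries and sign matrices $\Delta_0,\dots,\Delta_d$ such that $v^0=v^d=a$, consecutive vectors interlace, and
\[
g=\Delta_0\,O(v^0,v^1)\,\Delta_1\,O(v^2,v^1)^{\rm T}\Delta_2\,O(v^2,v^3)\cdots O(v^d,v^{d-1})^{\rm T}\Delta_d.
\]
\end{Lemma}

\begin{proof}
Call two invertible real symmetric matrices $M,M'$ \emph{linked} if $M'-M=\pm yy^{\rm T}$ for a vector $y$ and they have no common eigenvalue. Eigenvalues interlace weakly under a rank one perturbation, so their ordered spectra $\alpha,\beta$ then interlace strictly.

Let $f_i$ and $f_l'$ be orthonormal eigenvectors of $M$ and $M'$, and put $G_{il}=f_i\cdot f_l'$. Then
\[
(\beta_l-\alpha_i)G_{il}=\pm(f_i\cdot y)(y\cdot f_l').
\]
So $G=DOD'$ with $O=O(\alpha,\beta)$ and invertible diagonal matrices $D,D'$. Since $G$ and $O$ are orthogonal, $OD'^2=D^{-2}O$. As $O$ has no zero entry, $D_{ii}^2D_{ll}'^2=1$ for all $i,l$. Therefore $G$ equals $O(\alpha,\beta)=-O(\beta,\alpha)^{\rm T}$ up to sign matrices on both sides.

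It now suffices to find a chain $M_0,\dots,M_d$ of consecutively linked matrices with $M_0=\operatorname{diag}(a)$ and $M_d=gM_0g^{\rm T}$. Indeed, take the standard eigenbasis for $M_0$ and the columns of $g$ for $M_d$. The product of the $d$ transition matrices $G$ is then $g$.

Let $Y$ be a matrix with columns $y_1,\dots,y_{n+1}$, and put $M_r=M_0+\sum_{s\le r}y_sy_s^{\rm T}$. The chain $M_0,\dots,M_{n+1}$ is linked exactly when a certain polynomial in $Y$ is nonzero, namely the product of the determinants and of the resultants of consecutive characteristic polynomials. This polynomial is not identically zero: choose each $y_r$ small and orthogonal to no eigenvector of $M_{r-1}$. The map $Y\mapsto M_0+YY^{\rm T}$ is continuous and open from $GL_{n+1}(\mathbb R)$ onto the cone of symmetric $M$ with $M-M_0$ positive definite. So an open dense subset of this cone is reached from $M_0$ in $n+1$ links. The same holds starting from $M_d$. The two open cones intersect, so some $M$ is reached from both ends.
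\end{proof}

\subsection{Self-duality of the dynamic process and its degenerations}

Fix $\kappa$ and $a$ as above, and apply Lemma~\ref{lem:chain} to $g_\kappa$. For $t$ close to $1$, all the pairs below are admissible. Define
\begin{gather*}
\mathcal V=\Sym(\Delta_0)\,\cU_{v^0,v^1}\Sym(\Delta_1)\,\cU_{v^2,v^1}^{\rm T}\Sym(\Delta_2)\cdots\cU_{v^d,v^{d-1}}^{\rm T}\Sym(\Delta_d),\\
\pi_p^t(\xi)=\prod_xW_t(\xi^x;a(x-1))\prod_i\big(p_iA'(a_i)\big)^{N_i(\xi)},\qquad
\cD_\kappa(\xi,\eta)=\frac{p_0^{N/2}\,\mathcal V(\xi,\eta)}{\sqrt{\pi^t_{\hat p}(\xi)\pi^t_p(\eta)}}.
\end{gather*}
The measure $\pi_p^t$ is positive by \eqref{eq:W}, since $A_k'(z_k)$ has the sign of $A'(a_{\sigma_k})$. It is a conserved multiple of $\mu$, so it is reversible for the left process.

\begin{Theorem}\label{th:sep}
For every $\kappa$, every $a$ with nonzero increasing entries, and all $t<1$ close enough to $1$, each $\cL_x^a$ is self-dual with respect to $\cD_\kappa$. Moreover,
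\[
\sum_\xi\pi^t_{\hat p}(\xi)\cD_\kappa(\xi,\eta)\cD_\kappa(\xi,\eta')=\frac{p_0^N\delta_{\eta\eta'}}{\pi_p^t(\eta)}.
\]
As $t\to1$, we have $\pi_p^t\to\pi_p$ and $\cD_\kappa(\xi,\eta)\to\prod_xK_\kappa(\xi^x,\eta^x)$.
\end{Theorem}

\begin{proof}
Regard measures as diagonal matrices. By reversibility,
\[
H_x^a=\mu^{1/2}\cL_x^a\,\mu^{-1/2}\qquad\text{and}\qquad \widehat H_x^b=\nu^{1/2}\widehat\cL_x^{\,b}\,\nu^{-1/2}
\]
are symmetric. They do not change when $\mu$ or $\nu$ is multiplied by a positive conserved function. In particular, $H_x^a$ does not depend on $b$, and $\widehat H_x^b$ does not depend on $a$. Theorem~\ref{th:main} gives $H_x^a\,\cU_{a,b}=\cU_{a,b}\widehat H_x^b$, and transposing gives $\widehat H_x^b\,\cU_{a,b}^{\rm T}=\cU_{a,b}^{\rm T}H_x^a$.

For a sign matrix $\Delta$, the matrix $\Sym(\Delta)$ is multiplication by the conserved function $\prod_i\Delta_{ii}^{N_i}$. It therefore commutes with all these operators. Since $v^0=v^d=a$, the orthogonal matrix $\mathcal V$ commutes with $H_x^a$. This proves the self-duality and the orthogonality.

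By Proposition~\ref{prop:limit} and Lemma~\ref{lem:chain}, $\mathcal V\to\Sym(g_\kappa)$. The limits follow from \eqref{eq:Wlim} and \eqref{eq:SymK}.
\end{proof}

\begin{Remark}
Take $L=2$ and $\theta^1=\theta^2=2j$, and let $t\to1$. This gives the Krawtchouk self-duality on a single edge, for every $\kappa$. Summing over the edges of a graph gives the main theorem of \cite{Zhou}. Note that $\cD_\kappa$ is a finite sum of products of the functions \eqref{eq:D}. We do not claim that it is a single nested product.
\end{Remark}

Finally, we keep $t$ fixed and remove the dependence of the rates on the heights. Write $\xi^x_{<i}=\sum_{m<i}\xi^x_m$, and similarly $\xi^x_{>i}$. After multiplying its generator by $q$, the multi-species ASEP$(q,\theta)$ of \cite{Kuan,FKZ} makes the transition $\xi\to\xi^x_{i\leftrightarrow l}$ at rate
\begin{equation}\label{eq:asep}
t^{\mathbf 1_{i>l}}\;t^{\xi^x_{<i}}\{\xi_i^x\}\;t^{\xi^{x+1}_{>l}}\{\xi_l^{x+1}\}.
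\end{equation}

\begin{Theorem}\label{th:asep}
Let $0<\gamma_1,\dots,\gamma_n<t^{2N}$ and $\gamma_{n+1}=1$. Put $a_i=\Lambda^i$ and $b_l=\gamma_{l+1}\Lambda^{l+1}$, and let $\Lambda\to\infty$. Then both dynamic processes converge to the process with rates \eqref{eq:asep}. The measures $\Lambda^{-(n+1)N}\mu$ and $\Lambda^{(n+1)N}\nu$ converge to positive reversible measures. The function $\cD$ converges to
\begin{multline*}
\prod_{i=1}^n\frac1{(1/\gamma_i)_{N_i(\xi)}}\prod_{x=1}^L\Bigg[\frac{t^{e(\xi^x)}(t)_{\xi_0^x}}{(t)_{\theta^x}}\prod_{i=1}^n(-1)^{\xi_i^x}\,t^{\binom{\xi_i^x+1}2+\xi_i^x\sum_{y>x}\eta^y_{<i-1}}\,(\rho_i^x)_{\xi_i^x}\\
\times{}_2\varphi_1\bigg(\begin{matrix}t^{-\xi_i^x},\ t^{\eta^x_{i-1}}\rho_i^x\\ \rho_i^x\end{matrix};t,\ t^{\eta^x_{<i-1}-\xi^x_{<i}}\bigg)\Bigg],
\end{multline*}
where $\rho_i^x=\gamma_i^{-1}t^{\sum_{y<x}\xi_i^y+\sum_{y>x}\eta^y_{i-1}}$. This limit is a self-duality function of the multi-species ASEP$(q,\theta)$, and it satisfies the orthogonality relations of Theorem~\ref{th:main} for the limiting measures.
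\end{Theorem}

\begin{proof}
The pair $(a,b)$ is admissible for large $\Lambda$. In \eqref{eq:rate} we have $X_i/X_m\to0$ for $i<m$, which gives \eqref{eq:asep}. Count the powers of $\Lambda$ in the $k$th factors of $\tilde\mu$ and $\tilde\nu$. Whatever the letter at position $k$, these factors are asymptotic to positive constants times $\Lambda^{n+1}$ and $\Lambda^{-(n+1)}$ respectively. This gives the convergence of the measures.

Now put $\alpha=a(x-1)$ and $\beta=b(x)$. The ratio $\alpha_i/\beta_l$ tends to $0$ for $l\ge i$, equals $\rho_i^x$ for $l=i-1$, and tends to $\infty$ for $l<i-1$. Dropping the superscript $x$, the $i$th bracket in Definition~\ref{def:R} tends to
\[
t^{\lambda_i\left(\eta_{<i-1}-\xi_{<i}-1+\sum_{1\le m<i}\lambda_m\right)}\,\frac{(t^{-\xi_i})_{\lambda_i}(t^{\eta_{i-1}}\rho_i)_{\lambda_i}}{(t^{-\lambda_i})_{\lambda_i}(\rho_i)_{\lambda_i}}.
\]
We have $(t^{-m})_m=(-1)^mt^{-\binom{m+1}2}(t)_m$ and $\binom{|\lambda|}2=\sum_i\binom{\lambda_i}2+\sum_{m<i}\lambda_m\lambda_i$. So the sum over $\lambda$ splits into the $n$ stated series. The limits of $C_\xi(\alpha)$ and of the double product in \eqref{eq:D} give the remaining factors. Duality, reversibility and orthogonality are identities between finite sums, so they pass to the limit.
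\end{proof}

\begin{Remark}
This limit is an $n$-parameter family of nested products of one-variable ${}_2\varphi_1$ series, which is the form of the duality functions in \cite{FKZ}. We have not matched the two parametrizations, and we claim no novelty for this degenerate case. For $n\ge2$, the separation into one-variable series is produced by the limit, whereas Definition~\ref{def:R} couples all the species.
\end{Remark}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{ABB} Aggarwal A., Borodin A., Bufetov A., Stochasticization of solutions to the Yang--Baxter equation, \textit{Ann. Henri Poincar\'e} \textbf{20} (2019), 2495--2554.

\bibitem{Bor} Borodin A., Symmetric elliptic functions, IRF models, and dynamic exclusion processes, arXiv:1701.05239.

\bibitem{BC} Borodin A., Corwin I., Dynamic ASEP, duality, and continuous $q^{-1}$-Hermite polynomials, \textit{Int. Math. Res. Not.} \textbf{2020} (2020), 641--668.

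\bibitem{CFG} Carinci G., Franceschini C., Groenevelt W., $q$-Orthogonal dualities for asymmetric particle systems, arXiv:2003.07837.

\bibitem{CGW} Chen Z., de Gier J., Wheeler M., Integrable stochastic dualities and the deformed Knizhnik--Zamolodchikov equation, arXiv:1709.06227.

\bibitem{FG} Franceschini C., Giardin\`a C., Stochastic duality and orthogonal polynomials, arXiv:1701.09115.

\bibitem{FKZ} Franceschini C., Kuan J., Zhou Z., Orthogonal polynomial duality and unitary symmetries of multi-species ASEP$(q,\boldsymbol\theta)$ and higher-spin vertex models via $*$-bialgebra structure of higher rank quantum groups, arXiv:2209.03531.

\bibitem{Gri} Griffiths R.C., Orthogonal polynomials on the multinomial distribution, \textit{Aust. J. Stat.} \textbf{13} (1971), 27--35.

\bibitem{Gro} Groenevelt W., Orthogonal stochastic duality functions from Lie algebra representations, \textit{J. Stat. Phys.} \textbf{174} (2019), 97--119.

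\bibitem{GW} Groenevelt W., Wagenaar C., A generalized dynamic asymmetric exclusion process: orthogonal dualities and degenerations, arXiv:2306.12318.

\bibitem{Ili} Iliev P., A Lie-theoretic interpretation of multivariate hypergeometric polynomials, \textit{Compos. Math.} \textbf{148} (2012), 991--1002.

\bibitem{Ize} Izergin A.G., Partition function of the six-vertex model in a finite volume, \textit{Soviet Phys. Dokl.} \textbf{32} (1987), 878--879.

\bibitem{JMO} Jimbo M., Miwa T., Okado M., Solvable lattice models related to the vector representation of classical simple Lie algebras, \textit{Comm. Math. Phys.} \textbf{116} (1988), 507--525.

\bibitem{Kaj} Kajihara Y., Euler transformation formula for multiple basic hypergeometric series of type $A$ and some applications, \textit{Adv. Math.} \textbf{187} (2004), 53--97.

\bibitem{KN} Kirillov A.N., Noumi M., $q$-Difference raising operators for Macdonald polynomials and the integrality of transition coefficients, \textit{CRM Proc. Lecture Notes} \textbf{22} (1999), 227--243.

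\bibitem{Kuan} Kuan J., A multi-species ASEP$(q,j)$ and $q$-TAZRP with stochastic duality, \textit{Int. Math. Res. Not.} \textbf{2018} (2018), 5378--5416.

\bibitem{KuanF} Kuan J., Stochastic fusion of interacting particle systems and duality functions, arXiv:1908.02359.

\bibitem{Mac} Macdonald I.G., \textit{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MN} Mimachi K., Noumi M., A reproducing kernel for nonsymmetric Macdonald polynomials, arXiv:q-alg/9610014.

\bibitem{Ros} Rosengren H., Felder's elliptic quantum group and elliptic hypergeometric series on the root system $A_n$, arXiv:1003.3730.

\bibitem{War} Warnaar S.O., Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$ basic hypergeometric series, \textit{Compos. Math.} \textbf{144} (2008), 271--303.

\bibitem{Zhou} Zhou Z., Orthogonal polynomial stochastic duality functions for multi-species SEP$(2j)$ and multi-species IRW, \textit{SIGMA} \textbf{17} (2021), 113, arXiv:2110.07042.

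\end{thebibliography}
\end{document}
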